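\documentclass[twoside]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\vnten}{\mathbin{\overline\otimes}}
\newcommand{\mc}{\mathcal}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\hh}{\widehat}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{Multipliers and intrinsic groups of quantum groups: direct proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Daws showed that completely bounded multipliers and intrinsic groups are
functorial for morphisms of locally compact quantum groups, and that the
intrinsic group is a closed quantum subgroup in the sense of Vaes.  We give
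simpler proofs, in full generality.  The multiplier theorem follows from one
identity between preduals.  Closedness follows by applying Tomita's commutation
theorem to one explicit involution.  This avoids the Baaj--Vaes theorem, the
classification of cocommutative quantum groups and Eymard's duality theorem,
and no invariant weight has to be constructed.
\end{abstract}

\section{Introduction}

With a good notion of morphism for locally compact quantum groups available,
\cite{kusuni,mrw}, one can ask which constructions are functorial.  Daws,
\cite{daws}, settled this for the completely bounded multiplier algebra of
\cite{jnr} and for the intrinsic group $\tilde\G$ of \cite{kn}.  Two theorems
carry that paper.  The first says that a morphism $\G\rightarrow\H$ maps
multipliers of $L^1(\G)$ to multipliers of $L^1(\H)$, completely
contractively, \cite[Theorems~3.6 and~3.13]{daws}.  The second says that
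$\tilde\G$ is a Vaes closed quantum subgroup of $\G$,
\cite[Theorem~5.5]{daws}.  We prove both again, with no countability
assumptions, and without using any result of \cite{daws}.

The original proof of the first theorem factorises each multiplier through
strictly convergent columns over a universal $C^*$-algebra, proves a converse,
and then computes with bicharacters to control the norm.  A shorter route, for
centralisers, is indicated in \cite[Remark~3.12]{daws}; compare also
\cite[Theorem~2.1]{kal}, and \cite[Section~6.1]{spronk} for Fourier algebras.
Our argument is a streamlining of that remark.  The morphism makes $L^1(\H)$ a
quotient of $L^1(\G)\hh\otimes L^1(\H)$, and a multiplier of the first factor
descends to the quotient.  This single step produces the new multiplier,
identifies it at the universal level, and bounds its norm.

The main novelty is in the second theorem.  Concretely, it says that the
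group-like unitaries of $L^\infty(\hh\G)$ generate a copy $M$ of $VN(\tilde\G)$.
The only proof we know of, that of \cite{daws}, combines three structure
theorems.  The Baaj--Vaes theorem, \cite[Proposition~A.5]{bv}, provides invariant
weights on $M$.  The classification of cocommutative quantum groups then makes
$M$ the von Neumann algebra of some group, and Eymard's theorem, \cite{eymard},
identifies this group with $\tilde\G$.  We instead build a system of
imprimitivity for $\tilde\G$ directly, and finish with Fell absorption.  Our
argument takes more room than the deduction from those three theorems, but it
replaces all of them.  Apart from the basic theory of quantum groups, its only
substantial input is Tomita's commutation theorem.

The involution we use is modelled on the one from which Vaes, following
Haagerup's work on dual weights, constructs the unitary implementation of an
action, \cite[Definition~3.6 and Lemma~3.11]{vaes}; see also \cite{kra}.  We do
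not use dual weights or the implementation theorem.  Working with
Hilbert--Schmidt operators, and using cocommutativity, we obtain the
corepresentation we need in a few lines.  The final step is the familiar
Stone--von Neumann--Mackey argument.

Section~\ref{sec:lcqg} lists the standard facts we need.
Section~\ref{sec:mult} treats multipliers.  Section~\ref{sec:ig} recalls the
intrinsic group and its universal property, where the known arguments are
already short, and Section~\ref{sec:closed} proves closedness.

\section{Locally compact quantum groups and their morphisms}\label{sec:lcqg}

Our references are \cite{kv,kvvn,kusuni}, and our conventions are those of
\cite{daws}.  Inner products are linear in the first variable, and
$\omega_{\zeta,\xi}(x)=(x\zeta|\xi)$.  A locally compact quantum group $\G$ has
a von Neumann algebra $L^\infty(\G)$ acting on $\sH=L^2(\G)$, with predual
$L^1(\G)$ and coproduct $\Delta(x)=W^*(1\otimes x)W$.  Objects of the dual carry
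a hat.  Let $\pi:C_0^u(\G)\rightarrow C_0(\G)$ be the reducing morphism, and let
$\WW\in M(C_0^u(\G)\otimes C_0^u(\hh\G))$ be the universal bicharacter, so that
\[ (\Delta\otimes\id)(\WW)=\WW_{13}\WW_{23}, \qquad
   (\id\otimes\hh\Delta)(\WW)=\WW_{13}\WW_{12}. \]
Put $\mc W=(\pi\otimes\id)(\WW)$ and $\mc V=(\id\otimes\hh\pi)(\WW)$.  Then
$(\id\otimes\pi)\Delta(a)=\mc V^*(1\otimes\pi(a))\mc V$ for $a\in C_0^u(\G)$,
and the slices $(\id\otimes\omega)(\mc V)$, for $\omega\in L^1(\hh\G)$, are dense
in $C_0^u(\G)$.  Similarly
\[ \lambda_\G:L^1(\G)\rightarrow C_0^u(\hh\G); \qquad
   \omega\mapsto(\omega\otimes\id)(\mc W) \]
is an injective contractive homomorphism with dense range.  We shall also use
the following.
\begin{enumerate}
\item[(Q1)] If $y\in L^\infty(\G)$ and $\Delta(y)=y\otimes1$, then $y$ is a
scalar, \cite[Theorem~2.1]{mrw}.
\item[(Q2)] If $X\in\mc B(K)\vnten L^\infty(\hh\G)$ is a unitary with
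$(\id\otimes\hh\Delta)(X)=X_{13}X_{12}$, then $X=(\kappa\otimes\id)(\mc V)$ for
a unique non-degenerate $*$-representation $\kappa$ of $C_0^u(\G)$ on $K$,
\cite[Section~5]{kusuni}, \cite[Theorem~1.6]{woro}.
\item[(Q3)] The antipode $\hh S=\hh R\hh\tau_{-i/2}$ sends
$(\id\otimes\mu)(\hh W)$ to $(\id\otimes\mu)(\hh W^*)$ for
$\mu\in\mc B(\sH)_*$.  There are an antiunitary involution $I$ and a strictly
positive operator $D$ on $\sH$ with $IDI=D^{-1}$, $\hh R(x)=Ix^*I$ and
$\hh\tau_t(x)=D^{it}xD^{-it}$, \cite[Section~2]{kvvn}.  These are the modular
conjugation and modular operator of $\G$.
\item[(Q4)] If $u\in L^\infty(\hh\G)$ is a \emph{group-like} unitary, meaning
$\hh\Delta(u)=u\otimes u$, then $\hh S(u)=u^*$, \cite[Proposition~5.33]{kv}.  So
$\hh\tau_{-i}(u)=\hh S^2(u)=u$, whence $\hh\tau_t(u)=u$ and $\hh R(u)=u^*$.  That
is, $u$ commutes with $I$ and with each $D^{it}$.
\end{enumerate}

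\subsection{Morphisms}

A morphism $\G\rightarrow\H$ is a non-degenerate $*$-homomorphism
$\phi:C_0^u(\H)\rightarrow M(C_0^u(\G))$ which respects the coproducts.  By
\cite{kusuni,mrw}, it determines a dual
$\hh\phi:C_0^u(\hh\G)\rightarrow M(C_0^u(\hh\H))$, and an injective normal unital
$*$-homomorphism $\beta:L^\infty(\H)\rightarrow L^\infty(\G)\vnten L^\infty(\H)$,
through
\begin{equation}\label{eq:mor}
(\phi\otimes\id)(\WW_\H)=(\id\otimes\hh\phi)(\WW_\G), \qquad
\beta\pi_\H=(\pi_\G\phi\otimes\pi_\H)\Delta_\H.
\end{equation}
Composition of morphisms corresponds to composition of the maps $\hh\phi$.

\section{Multipliers and morphisms}\label{sec:mult}

Let $C_{cb}^l(L^1(\G))$ be the algebra of completely bounded maps $L_*$ on
$L^1(\G)$ whose adjoint $L$ satisfies $\Delta L=(L\otimes\id)\Delta$.
Equivalently, $L_*$ is a right module map.  Let $M_{cb}^{l,u}(L^1(\G))$ consist
of those $x\in M(C_0^u(\hh\G))$ for which there is such an $L_*$ with
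\begin{equation}\label{eq:mult}
x\lambda_\G(\omega)=\lambda_\G(L_*\omega) \qquad (\omega\in L^1(\G)).
\end{equation}
Each of $x$ and $L_*$ determines the other.  We give $M_{cb}^{l,u}(L^1(\G))$
the matrix norms of the maps $L_*$.

The next lemma is not needed to prove Theorem~\ref{thm:mult}, but it shows that
the theorem applies to every $L_*$.  The lemma and its proof are
\cite[Lemma~3.1 and Theorem~3.2]{daws}, in condensed form.

\begin{lemma}\label{lem:lift}
Every $L_*\in C_{cb}^l(L^1(\G))$ satisfies (\ref{eq:mult}) for some
$x\in M(C_0^u(\hh\G))$.
\end{lemma}
\begin{proof}
Represent $C_0^u(\hh\G)$ faithfully and non-degenerately, and put
$X=(L\otimes\id)(\mc W)\mc W^*$.  Being normal and completely bounded, $L$ has
the form $L(y)=A^*(y\otimes1)B$ for bounded operators $A$ and $B$.  Thus
$X=(A^*\otimes1)\mc W_{13}(B\otimes1)\mc W^*$ is an adjointable operator on the
Hilbert module $\sH\otimes C_0^u(\hh\G)$.  Also
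\[ (\Delta\otimes\id)(X)
 =(L\otimes\id\otimes\id)(\mc W_{13}\mc W_{23})\,\mc W_{23}^*\mc W_{13}^*
 =X_{13}. \]
By (Q1), $X=1\otimes x$, and $x\in M(C_0^u(\hh\G))$ as $X$ is adjointable.  Now
slice $(L\otimes\id)(\mc W)=(1\otimes x)\mc W$.
\end{proof}

Hence $M_{cb}^{l,u}(L^1(\G))\cong C_{cb}^l(L^1(\G))$, and $\hh\pi$ identifies
this algebra with the usual multiplier algebra
$M_{cb}^l(L^1(\G))\subseteq L^\infty(\hh\G)$.

\begin{theorem}\label{thm:mult}
For any morphism $\G\rightarrow\H$, the map $\hh\phi$ restricts to a completely
contractive homomorphism
$M_{cb}^{l,u}(L^1(\G))\rightarrow M_{cb}^{l,u}(L^1(\H))$, and this assignment is
a functor.  If $x$ corresponds to $L_*$, and $\hh\phi(x)$ to $L'_*$, then
$\beta L'=(L\otimes\id)\beta$.
\end{theorem}
\begin{proof}
As $\beta$ is a normal isometry, its preadjoint
$\beta_*:L^1(\G)\hh\otimes L^1(\H)\rightarrow L^1(\H)$ is a quotient map.  Here
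$\hh\otimes$ is the operator space projective tensor product, on which
$L_*\otimes\id$ is bounded.  By (\ref{eq:mor}),
$(\beta\otimes\id)(\mc W_\H)=((\id\otimes\hh\phi)\mc W_\G)_{13}\mc W_{\H,23}$,
which says that
\[ \lambda_\H\big(\beta_*(\omega\otimes\omega')\big)
   =\hh\phi(\lambda_\G(\omega))\,\lambda_\H(\omega'). \]
Multiplying by $\hh\phi(x)$, we find, first for elementary tensors $t$ and then
by continuity for all $t$, that
\[ \hh\phi(x)\,\lambda_\H(\beta_*t)=\lambda_\H\big(\beta_*(L_*\otimes\id)t\big). \]
Since $\lambda_\H$ is injective, $L_*\otimes\id$ preserves $\ker\beta_*$.  So it
descends to a bounded map $L'_*$ on $L^1(\H)$ with
$\hh\phi(x)\lambda_\H(\cdot)=\lambda_\H(L'_*\,\cdot)$, and this relation makes
$L'_*$ a right module map.  Taking adjoints, $\beta L'=(L\otimes\id)\beta$.  As
$\beta$ is a complete isometry, $L'$ is completely bounded and $L\mapsto L'$ is a
complete contraction.  Functoriality is that of $\hh\phi$.
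\end{proof}

\section{The intrinsic group functor}\label{sec:ig}

Among the equivalent descriptions of the intrinsic group in
\cite[Section~3]{kn}, we take $\tilde\G$ to be the locally compact space of
characters of $C_0^u(\G)$, with the product $gh=(g\otimes h)\Delta$.  For
$g\in\tilde\G$ put
\[ x_g=(g\otimes\id)(\WW), \qquad u_g=\hh\pi(x_g)=(g\otimes\id)(\mc V). \]
Then $u_{gh}=u_gu_h$.  By (Q2) with $K=\mathbb C$, the map $g\mapsto u_g$ is a
bijection onto the group-like unitaries of $L^\infty(\hh\G)$.  It is a
homeomorphism for the weak$^*$-topologies, because slices of $\mc V$ are dense.
On unitaries the weak$^*$ and strong topologies agree, so $\tilde\G$ is a locally
compact group and $u$ is a continuous representation of it.

The Gelfand transform $\theta:C_0^u(\G)\rightarrow C_0(\tilde\G)$ is onto, by the
Stone--Weierstrass theorem.  It respects the coproducts, and so is a morphism
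$\tilde\G\rightarrow\G$.  Every $*$-homomorphism on $C_0^u(\G)$ with commutative
range factors through $\theta$.

\begin{proposition}
The assignment $\G\mapsto\tilde\G$ is a functor, a morphism $\phi$ acting by
$g\mapsto g\circ\phi$.  It is the restriction of the functor of
Theorem~\ref{thm:mult} to the multipliers $x_g$, and it is right adjoint to the
inclusion of locally compact groups into locally compact quantum groups.
\end{proposition}
\begin{proof}
The map $g\mapsto g\circ\phi$ is a continuous homomorphism, and respects
composition.  Applying $(g\otimes\pi)\Delta$ to the first leg of $\WW$ gives
$(u_g^*\otimes1)\mc W(u_g\otimes1)=(1\otimes x_g)\mc W$.  So $x_g$ is the
multiplier with $L(y)=u_g^*yu_g$, and $\hh\phi(x_g)=x_{g\circ\phi}$ by
(\ref{eq:mor}).  Finally, let $\phi:C_0^u(\G)\rightarrow C_b(H)$ be a morphism
from a locally compact group $H$.  Then $f(h)=\delta_h\circ\phi$ defines a
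continuous homomorphism $H\rightarrow\tilde\G$, and it is the only map with
$\phi(a)=\theta(a)\circ f$ for all $a$.  This universal property of $\theta$ is
the adjunction.
\end{proof}

\section{Closed subgroups}\label{sec:closed}

A morphism $\H\rightarrow\G$ makes $\H$ a \emph{Vaes closed} quantum subgroup of
$\G$ if $\pi_{\hh\G}\hh\phi=\gamma\pi_{\hh\H}$ for some injective normal unital
$*$-homomorphism $\gamma:L^\infty(\hh\H)\rightarrow L^\infty(\hh\G)$, see
\cite{dkss}.  Write $\Gamma=\tilde\G$, and let $\ell$ be its left regular
representation.  As $\WW_\Gamma$ is the function $g\mapsto g\in M(C^*(\Gamma))$,
relation (\ref{eq:mor}) gives $\hh\theta(g)=x_g$.  So the two assertions below
are the same.

\begin{theorem}\label{thm:closed}
The morphism $\theta$ makes $\tilde\G$ a Vaes closed quantum subgroup of $\G$.
That is, $\ell_g\mapsto u_g$ extends to a normal $*$-isomorphism of $VN(\Gamma)$
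onto $M=\{u_g:g\in\Gamma\}''$.
\end{theorem}

From now on only the dual is involved, so \emph{we write $\Delta$ and $W$ for
$\hh\Delta$ and $\hh W$}.  The map $\Delta$ sends $M$ into $M\vnten M$, and is
cocommutative on $M$.  We seek a unitary corepresentation which implements
$\Delta$ on $M$ and has its first leg in $M$; see Proposition~\ref{prop:Z}.  When
$M=L^\infty(\hh\G)$, the unitary $W^*$ will do.  The whole problem is to bring
the first leg into $M$.

\subsection{A closable involution}

Choose a maximal family of non-zero vectors $\eta_i\in\sH$ for which the
projections $p_i\in M$ onto $\overline{M'\eta_i}$ are mutually orthogonal.  Then
$\sum_ip_i=1$.  Put
\[ K=\bigoplus_i\overline{M\eta_i}, \qquad
   \mathfrak n=\operatorname{span}\bigcup_iMp_i, \qquad
   \Lambda(y)=(y\eta_i)_i\in K \quad (y\in\mathfrak n). \]
Then $\Lambda(\mathfrak n)$ is dense, and $M$ acts faithfully and normally on
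$K$; we suppress this representation from the notation.  For $m\in M'$ and an
index $i$, let $\eta=m\eta_i$, and let $r:K\rightarrow\sH$ be the $i$th
coordinate map followed by $m$.  Call $(\eta,r)$ a \emph{test pair}.  Then $r$
intertwines the actions of $M$, and $r\Lambda(y)=y\eta$.  The vectors $\eta$ are
total in $\sH$, and the maps $r$ have no common kernel.

Let $\rho$ be one of the representations $u$, $1\otimes u$ or $u\otimes u$ of
$\Gamma$, acting on $E=\sH$ or $\sH\otimes\sH$.  Each extends to a normal
representation of $M$, and for $x\in M$ we put
$\dot x=(\rho\otimes\id)\Delta(x)$, acting on $E\otimes K$.  Let $C$ be an
antiunitary involution of $E$ commuting with $\rho(\Gamma)$; by (Q4), $I$ or
$I\otimes I$ is one such.  Consider the conjugate-linear map
\begin{equation}\label{eq:S}
S_{\rho,C}:\ \dot x^*\big(\zeta\otimes\Lambda(y)\big)\longmapsto
 \dot y^*\big(C\zeta\otimes\Lambda(x)\big)
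 \qquad (\zeta\in E,\ x,y\in\mathfrak n).
\end{equation}
Its domain is dense, as $\mathfrak n$ contains the finite sums of the $p_i$.  If
one vector $\eta_i$ suffices, then (\ref{eq:S}) sends $\zeta\otimes u_g\eta_i$ to
$\rho(g)^*C\zeta\otimes u_g^*\eta_i$, which is the involution of a crossed
product.  Fix any antiunitary involution $j$ of $K$.

\begin{lemma}\label{lem:S}
Each $S_{\rho,C}$ is well defined and closable.  There is a unitary
$U\in M\vnten\mc B(K)$ such that, with $Y=(\Delta\otimes\id)(U)$, the antiunitary
in the polar decomposition of $\overline{S_{u\otimes u,C}}$ is
$(C\otimes j)Y^*$.
\end{lemma}
\begin{proof}
Put $w(\zeta,\xi)=(\omega_{\zeta,\xi}\otimes\id)(W)$.  For
$\zeta\in\dom D^{1/2}$ and $\xi\in\dom D^{-1/2}$ we have
\begin{equation}\label{eq:adj}
w(\zeta,\xi)^*=w(ID^{1/2}\zeta,ID^{-1/2}\xi).
\end{equation}
Indeed, if $\mu\in\mc B(\sH)_*$ and $a=(\id\otimes\mu)(W)$, then (Q3) gives
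$\mu(w(\zeta,\xi)^*)=(\hh S(a)\xi|\zeta)=(aID^{1/2}\zeta|ID^{-1/2}\xi)$.

We begin with $\rho=u$ and $C=I$.  Let $e$ be the spectral projection of $D$ for
an interval $[1/n,n]$.  By (Q4), $e$ and $D^{-1/2}e$ lie in $M'$.  Let $(\eta,r)$
and $(\eta',r')$ be test pairs, let $\xi\in\dom D^{-1/2}$, and let $v$ and $v'$ be
the left and right sides of (\ref{eq:S}).  Using
$W\Delta(x)^*=(1\otimes x^*)W$,
\begin{align*}
\big(W(e\otimes r)v\,\big|\,\xi\otimes\eta'\big)
 &=\big(w(e\zeta,\xi)\,y\eta\,\big|\,x\eta'\big), \\
\big(W(D^{-1/2}e\otimes r')v'\,\big|\,ID^{-1/2}\xi\otimes\eta\big)
 &=\big(w(ID^{1/2}e\zeta,ID^{-1/2}\xi)\,x\eta'\,\big|\,y\eta\big).
\end{align*}
By (\ref{eq:adj}) these numbers are complex conjugates.  The left-hand sides
therefore remain conjugate for all $(v,v')$ in the closure of the set of finite
sums of such pairs.  If $v=0$, then varying $\xi$ and $\eta$ gives
$(D^{-1/2}e\otimes r')v'=0$, and varying $e$ and $r'$ gives $v'=0$.  So $S_{u,I}$
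is well defined and closable.  It is its own inverse, so its closure is injective
with dense range.

If $C$ is replaced by $C'$, then $C'C$ is a unitary commuting with $\rho(M)$, and
so $S_{\rho,C'}=(C'C\otimes1)S_{\rho,C}$.  Hence the linear operator
$G_\rho=(C\otimes j)S_{\rho,C}$ does not depend on $C$.  Consequently, if $t$ is a
unitary equivalence from $\rho$ to $\rho'$, then $t\otimes1$ carries $G_\rho$ to
$G_{\rho'}$.

Taking for $t$ the unitaries of $M'$, we see that the unitary in the polar
decomposition of $\overline{G_u}$ lies in $M\vnten\mc B(K)$.  Call it $U^*$.
Both sides of (\ref{eq:S}) are continuous in $\zeta$, so $G_{1\otimes u}$ is well
defined, with closure $1\otimes\overline{G_u}$.  Finally, $W$ is a unitary
equivalence from $u\otimes u$ to $1\otimes u$.  So $G_{u\otimes u}$ is well
defined and closable, and the polar part of its closure is
$W_{12}^*U_{23}^*W_{12}=Y^*$.
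\end{proof}

\subsection{Applying Tomita's theorem}

We use Tomita's theorem in the following form, \cite[Theorem~VI.1.19]{tak}.  Let
$\mathfrak A$ be a $*$-algebra which is a dense subspace of a Hilbert space.
Suppose that the involution is closable, and that left multiplication gives a
non-degenerate $*$-representation $v\mapsto L_v$ by bounded operators.  Let
$\mc J$ be the antiunitary in the polar decomposition of the closed involution,
and let $Q=\{L_v:v\in\mathfrak A\}''$.  Then $\mc J^{-1}Q\mc J=Q'$.

\begin{lemma}\label{lem:tomita}
The algebra $Y(1\otimes\mc B(\sH)\otimes1)Y^*$ commutes with
$\mc B(\sH)\otimes1\otimes1$ and with each $u_g\otimes u_g\otimes u_g$.
\end{lemma}
\begin{proof}
Identify $E=\sH\otimes\sH$ with the Hilbert--Schmidt operators on $\sH$, letting
$\xi\otimes\xi'$ be the operator $(\,\cdot\,|I\xi')\xi$.  Then $c\otimes1$ is left
multiplication by $c$, and $\rho=u\otimes u$ is conjugation by $u$.  The adjoint
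operation is $C:\xi\otimes\xi'\mapsto I\xi'\otimes I\xi$.  Let $S$ be the closure
of $S_{\rho,C}$, and write $c$ for $c\otimes1\otimes1$.  The operators
$c\dot u_g$, for $c\in\mc B(\sH)$ and $g\in\Gamma$, span a unital $*$-algebra.
Let $Q$ be its weak closure, which contains $\dot x$ for all $x\in M$.

For $a=(b,x)\in E\times\mathfrak n$ put $T_a=b\dot x\in Q$ and
$\xi_a=b\otimes\Lambda(x)$.  We claim that
\begin{equation}\label{eq:inv}
S(T_a^*z\xi_{a'})=T_{a'}^*z^*\xi_a \qquad (z\in Q).
\end{equation}
As $S$ is closed, and the span of the $c\dot u_g$ is strong$^*$-dense in $Q$, we
may take $z=c\dot u_g$.  If $a'=(b',y)$ and $d=u_gb'u_g^*$, then (\ref{eq:S})
gives
\[ T_a^*z\xi_{a'}=\dot x^*\big(b^*cd\otimes\Lambda(u_gy)\big)\longmapsto
   \dot y^*\dot u_g^*\big(d^*c^*b\otimes\Lambda(x)\big)
   =\dot y^*b'^*\dot u_g^*c^*\xi_a, \]
as claimed.

Let $\mathfrak A$ be the span of the vectors $T_a^*z\xi_{a'}$.  It is a core for
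$S$: taking $z=1$ gives the vectors $\dot x^*(b^*b'\otimes\Lambda(y))$, and the
products $b^*b'$ are dense in $E$.  For $v=\sum_kT_{a_k}^*z_k\xi_{a_k'}$ put
$L_v=\sum_kT_{a_k}^*z_kT_{a_k'}$.  By (\ref{eq:inv}), $L_v^*\xi_a=S(T_a^*v)$ for
every $a$, so $L_v$ depends only on $v$.  Define $vv'=L_vv'\in\mathfrak A$.  The
definitions and (\ref{eq:inv}) show at once that
\[ L_{vv'}=L_vL_{v'}, \qquad L_{Sv}=L_v^*, \qquad S(vv')=(Sv')(Sv), \qquad
   S^2v=v. \]
There is a net of contractions $T_a$ tending strongly to $1$: take $b$ to be a
finite-rank projection and $x$ a finite sum of the $p_i$.  So the $L_v$ are weakly
dense in $Q$.  Tomita's theorem now applies, with $\mc J=(C\otimes j)Y^*$ by
Lemma~\ref{lem:S}.  It shows that $Q'$ contains
$\mc J^{-1}c\mc J=Y(1\otimes IcI\otimes1)Y^*$ for each $c\in\mc B(\sH)$.
\end{proof}

\begin{proposition}\label{prop:Z}
There is a unitary $Z\in M\vnten\mc B(K)$ with
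\[ (\Delta\otimes\id)(Z)=Z_{13}Z_{23}, \qquad
   Z(1\otimes u_g)Z^*=u_g\otimes u_g \quad (g\in\Gamma). \]
\end{proposition}
\begin{proof}
Number the legs of $\sH\otimes\sH\otimes\sH\otimes K$ as $0,1,2,3$, and put
\[ Y'=(\Delta\otimes\id\otimes\id)(Y)=(\id\otimes\Delta\otimes\id)(Y), \qquad
   X=Y_{123}W_{02}Y_{123}^*. \]
By cocommutativity, $Y'$ is symmetric in legs $0,1,2$.  Hence
$Y'=W_{02}^*Y_{123}W_{02}$, that is, $Y'Y_{123}^*=W_{02}^*X$.  By
Lemma~\ref{lem:tomita}, $X$ commutes with all operators on leg $1$, and hence so
does $Y'Y_{123}^*$.  But $Y'Y_{123}^*$ is symmetric in legs $1$ and $2$, so it also
commutes with all operators on leg $2$.  Its leg $0$ lies in $M$.  Therefore
\[ Y'=Z_{03}Y_{123}, \qquad X=W_{02}Z_{03} \]
for a unitary $Z\in M\vnten\mc B(K)$.

Cancelling the injective map $\id\otimes\Delta\otimes\id$ from the first equation
gives $Y=Z_{13}U_{23}$.  So $Y'$ equals both
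$(\Delta\otimes\id)(Z)_{013}U_{23}$ and $Z_{03}Z_{13}U_{23}$, which proves the first
claim.  By Lemma~\ref{lem:tomita} again, $X$ commutes with
$s=1\otimes u_g\otimes u_g\otimes u_g$.  So
$Z_{03}sZ_{03}^*=W_{02}^*sW_{02}=u_g\otimes u_g\otimes u_g\otimes u_g$, which proves
the second.
\end{proof}

\subsection{The system of imprimitivity}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
As $\Delta$ is cocommutative on $M$, we have
$(\Delta\otimes\id)(Z)=Z_{13}Z_{23}=Z_{23}Z_{13}$.  So (Q2) applies to the flip of
$Z$, and gives a representation $\kappa$ of $C_0^u(\G)$ on $K$ which sends
$(\id\otimes\omega)(\mc V)$ to $(\omega\otimes\id)(Z)$.  These operators commute,
so $\kappa=\kappa_0\theta$ for a non-degenerate representation $\kappa_0$ of
$C_0(\Gamma)$.  Thus $(\omega\otimes\id)(Z)=\kappa_0(f_\omega)$, where the
functions $f_\omega(h)=\omega(u_h)$ are dense in $C_0(\Gamma)$.  Slicing the
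relation $(1\otimes u_g^*)Z(1\otimes u_g)=(u_g\otimes1)Z$ now gives
\[ u_g^*\kappa_0(f)u_g=\kappa_0\big(f(g\,\cdot)\big)
   \qquad (f\in C_0(\Gamma),\ g\in\Gamma). \]

Regard $h\mapsto\ell_h$ as a unitary multiplier of
$\mc B_0(L^2(\Gamma))\otimes C_0(\Gamma)$, where $\mc B_0$ denotes the compact
operators, and let $V$ be its image under $\id\otimes\kappa_0$.  Then
$(1\otimes u_g^*)V(1\otimes u_g)=(\ell_g\otimes1)V$, that is,
$V(1\otimes u_g)V^*=\ell_g\otimes u_g$.  By Fell absorption, $\ell\otimes u$ is
unitarily equivalent to $\ell\otimes1$.  So the representations $1\otimes u$ and
$\ell\otimes1$ on $L^2(\Gamma)\otimes K$ are unitarily equivalent.  The first
generates a faithful normal copy of $M$, and the second one of $VN(\Gamma)$.
\end{proof}

The consequences drawn in \cite[Section~5.2]{daws} use only the statement of
Theorem~\ref{thm:closed}.  They are that $\tilde\G$ is amenable when $\hh\G$ is
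coamenable, and that classical Woronowicz closed subgroups of $\G$ are Vaes
closed.

\end{document}
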